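\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rf}{\mathcal{R}_{\mathrm{fin}}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sm}{\smallsetminus}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Generalized presentations of $\Aut(F(X))$\\ for an arbitrary infinite set $X$}
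\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a generalized presentation of the automorphism group of a free group of any infinite rank, solving a problem of Bogopolski and Singhof. We also prove Solitar's conjecture on bounded automorphisms, and show that $\Aut(F(X))$ is generated by the permutations of $X$ and one further element. The Bergman property and the small index property follow in all infinite ranks.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a finite set $X$, the Nielsen automorphisms $E_{ab}:a\mapsto ab$ generate a subgroup of index 2 in $\Aut(F(X))$, and Gersten~\cite{G} found defining relations between them. For infinite $X$, there are too few finite products of the $E_{ab}$. Bogopolski and Singhof~\cite{BS} admitted certain {\it infinite products} and obtained a {\it generalized presentation} of $\Aut(F(X))$ for countable $X$. They left the uncountable case open.

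We show that their presentation is valid for every infinite $X$. Whatever the cardinality of $X$, each automorphism is the product of a single sequence $\nu_1\nu_2\nu_3\cdots$ of {\it simultaneous} Nielsen automorphisms (Theorem~\ref{onto}). Gersten's relations are defining, both for the topology of~\cite{BS} and for every finer group topology in which infinite products converge (Theorem~\ref{main}). The algebraic description of the relations given in~\cite{BS} fails for every uncountable $X$ (Proposition~\ref{necessary}). It becomes true after one factor of a new kind is added (Theorem~\ref{algebraic}).

In Section~\ref{bounded} we determine when the sequence $\nu_1,\nu_2,\dots$ can be chosen finite: this happens exactly for the bounded automorphisms, as conjectured by Solitar (Theorem~\ref{solitar}).

In Section~\ref{subgroups} we find an automorphism $c$ with $\Aut(F(X))=\varSigma c^{-1}\varSigma c\,\varSigma$, where $\varSigma$ is the symmetric group of $X$ (Theorem~\ref{onegen}). These results settle the questions of~\cite[Appendix~B]{BS}. They also answer questions of Bergman and of Tolstykh for which, to our knowledge, only the countable case was known (Corollary~\ref{consequences}).

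\section{Infinite words in Nielsen automorphisms}

Throughout, $X$ is an infinite set, $F=F(X)$, and $U^{\pm}=U\cup U^{-1}$ for $U\subseteq F$. Automorphisms act on the right, $[g,h]=ghg^{-1}h^{-1}$, and $\nc{R}$ is the normal closure of $R$. An automorphism is {\it monomial} if it permutes $X^{\pm}$. The pointwise stabilizer of $Y\subseteq X$ in $\Aut(F)$ is $\St(Y)$. The subgroups $\St(Y)$ with $Y$ finite define the topology of $\Aut(F)$. Sections~\ref{big}--\ref{relations} recall material from~\cite{BS,CC,G}.

\subsection{Big free groups and generalized presentations}\label{big}

Let $\varLambda$ be a set with a fixed point free involution, written as inversion. A {\it word} is a map $f:S\to\varLambda$ with finite fibres, defined on a totally ordered set of {\it positions}. Its restrictions to arbitrary subsets of $S$ are its {\it subwords}; we write $f_{>s}$ for the restriction to $S_{>s}=\{t\mid t>s\}$. Reversing the order and inverting the letters gives the inverse word $\bar f$.

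Suppose that $T\subseteq S$ has an involution $*$ such that, for all $t\in T$, we have $f(t^*)=f(t)^{-1}$ and the interval between $t$ and $t^*$ is a $*$-invariant subset of $T$. The passage from $f$ to $f|_{S\sm T}$ is then a {\it cancellation}. Words modulo cancellation form the {\it big free group} $\BF(\varLambda)$.

For finite $A=A^{-1}\subseteq\varLambda$, deleting all letters outside $A$ defines an endomorphism $\varphi_A$ of $\BF(\varLambda)$. By~\cite[Section~3]{CC}, the maps $\varphi_A$ separate the elements of $\BF(\varLambda)$, and each element has a unique reduced representative, which is a subword of all its representatives. The product $\prod_{j\in J}g_j$ over a totally ordered set is defined by concatenating reduced representatives, provided that each letter occurs in only finitely many of them. Each $\varphi_A$ respects such products.

A {\it generalized presentation} of a group $H$ is a tuple $(\varLambda,\cS,\fT,R)$ as follows.
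\begin{itemize}
\item $\cS\supseteq\varLambda$ is a set of words closed under concatenation, inversion and cancellation. It represents a subgroup $\BF(\varLambda;\cS)$ of $\BF(\varLambda)$.
\item $\fT$ is a group topology on $\BF(\varLambda;\cS)$ in which the kernels of the $\varphi_A$ are open and the finite words are dense.
\item $R\subseteq\BF(\varLambda;\cS)$, and the closure of $\nc{R}$ is the kernel of an epimorphism onto $H$.
\end{itemize}
It has {\it type} $\kappa$ if $|\varLambda|,|R|\leqslant\kappa$.

\subsection{The admissible set $\cS$ and the homomorphism $\varPsi$}

For $a,b\in X^{\pm}$ with $b\neq a^{\pm1}$, the automorphism $E_{ab}$ sends $a$ to $ab$ and fixes $X\sm\{a\}^{\pm}$. Let $\cE$ be the set of all $E_{ab}$, with $E_{ab}^{-1}=E_{ab^{-1}}$. If $a=x^{\pm1}$ and $b=y^{\pm1}$ with $x,y\in X$, we call $x$ the {\it head} and $y$ the {\it multiplier} of $E_{ab}$, and of any position carrying this letter.

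A {\it chain} in a word $f:S\to\cE$ is a strictly increasing or strictly decreasing sequence of positions $s_1,s_2,\dots$ such that the head of $s_{i+1}$ is the multiplier of $s_i$. The set $\cS$ consists of the words with the following two properties:
\begin{itemize}
\item each $x\in X$ is the head of only finitely many positions;
\item all chains are finite.
\end{itemize}
Subwords of words in $\cS$ lie in $\cS$. We put $G=\BF(\cE;\cS)$. For $Z\subseteq X$, let $G[Z]$ be the subgroup represented by the words in $\cS$ with all heads in $Z$.

For $f\in\cS$ and $x\in X$, let $C(f,x)$ be the set of positions lying on increasing chains whose first term has head $x$. It is finite by K\"onig's lemma. By~\cite[Sections~4.2 and~4.3]{BS}, where $X$ is arbitrary, the evaluation of finite words extends to a homomorphism $\varPsi:G\to\Aut(F)$ such that
\begin{equation}\label{cone}
x\varPsi(f)=x\varPsi(f|_T)\qquad\text{whenever } C(f,x)\subseteq T\subseteq S.
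\end{equation}
In particular $\varPsi(G[Z])\subseteq\St(X\sm Z)$. From now on, $\fT$ is the group topology on $G$ used in~\cite{BS}. Its basic neighborhoods of 1 are the subgroups $\varPsi^{-1}(\St(Y))\cap\ker\varphi_A$ with $Y$ and $A$ finite.

\subsection{Finite and countable relations}\label{relations}

Put $w_{ab}=E_{ba}E_{a^{-1}b}E_{b^{-1}a}^{-1}$. Its value is the monomial automorphism $\sigma$ with $a\mapsto b^{-1}$, $b\mapsto a$. Let $\Rf$ be the set of relators of Gersten's relations
\begin{itemize}
\item[($\cR1$)] $E_{ab}^{-1}=E_{ab^{-1}}$;
\item[($\cR2$)] $[E_{ab},E_{cd}]=1$ for $a\notin\{c,d,d^{-1}\}$, $b\notin\{c,c^{-1}\}$;
\item[($\cR3$)] $[E_{ab},E_{bc}]=E_{ac}$ for $a\neq c^{\pm1}$;
\item[($\cR4$)] $w_{ab}^{-1}E_{cd}w_{ab}=E_{c\sigma,d\sigma}$;
\item[($\cR5$)] $w_{ab}^4=1$.
\end{itemize}
We need the following result on free groups of finite rank. The case $Z=Y$ is due to Gersten~\cite{G}. The general case is the last proposition of~\cite[Appendix~A]{BS}, and rests on work of McCool.

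\begin{theorem}\label{gersten}
Let $Z\subseteq Y$ be finite sets with $|Z|\geqslant3$. Consider the group of automorphisms of $F(Y)$ which fix $Y\sm Z$ pointwise and have determinant $1$ on the abelianization. It is generated by the $E_{ab}$ with $a\in Z^{\pm}$, $b\in Y^{\pm}$. Those relations $(\cR1)$--$(\cR5)$ which involve only these generators are defining.
\end{theorem}

Let $e=E_{ab}$, and let $h\in\cS$ be a word with no head in $\{a,b\}^{\pm}$. Let $h_e\in\cS$ arise from $h$ by the substitutions $E_{za}\mapsto E_{zb^{-1}}E_{za}$ and $E_{za^{-1}}\mapsto E_{za^{-1}}E_{zb}$ for all $z$. Then
\begin{equation}\label{pass}
eh=h_e\,e
\end{equation}
holds in $\Aut(F)$. As in~\cite[Section~4.8]{BS}, let $\cR$ consist of $\Rf$ and the relators of~(\ref{pass}) with countable $h$.

\subsection{Partitions into countable blocks}

\begin{lemma}\label{blocks}
Assign to each $x\in X$ a finite set $N(x)\subset X$, and call $Y\subseteq X$ closed if $N(y)\subseteq Y$ for all $y\in Y$. Let $W$ be closed with $|W|<|X|$. Put $\lambda=1$ if $X$ is countable, and $\lambda=|X|$ otherwise. Then $X\sm W$ has a partition into countably infinite sets $Y_\xi$, $\xi<\lambda$, such that all the sets
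\[X_\xi=W\cup\bigcup_{\eta<\xi}Y_\eta\qquad(\xi\leqslant\lambda)\]
are closed.
\end{lemma}

\begin{proof}
Let $X$ be uncountable, and well-order it in type $|X|$. At stage $\xi<\lambda$ we have $|X_\xi|<|X|$. Take a countably infinite subset of $X\sm X_\xi$ containing the least element of $X\sm X_\xi$. The smallest closed set containing it is countable; let $Y_\xi$ be its part outside $X_\xi$.
\end{proof}

\section{A generalized presentation of $\Aut(F(X))$}

\subsection{Simultaneous Nielsen automorphisms}

\begin{defn}
A {\it layer} is a possibly empty word in $\cE$ in which distinct positions have distinct heads and no head is a multiplier. Its image under $\varPsi$ is a {\it simultaneous Nielsen automorphism}.
\end{defn}

Thus a simultaneous Nielsen automorphism fixes a subset $Z\subseteq X$ pointwise and sends each $x\in X\sm Z$ to $xz$ or $zx$, where $z\in Z^{\pm}$ depends on $x$. Conjugation by a monomial automorphism $\mu$ replaces $E_{ab}$ by $E_{a\mu,b\mu}$. This relabelling preserves $\cS$ and takes layers to layers.

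\begin{lemma}\label{monomial}
Let $X\sm Y$ be infinite. Every monomial automorphism in $\St(Y)$ is the value of a product of $18$ layers with no head in $Y$.
\end{lemma}

\begin{proof}
We work inside $X\sm Y$. For any family of disjoint pairs $\{a_i,b_i\}$, the three layers $\prod_iE_{b_ia_i}$, $\prod_iE_{a_i^{-1}b_i}$, $\prod_iE_{b_i^{-1}a_i}^{-1}$ perform all $w_{a_ib_i}$ at once. Every permutation is a product of two permutations of order at most 2. So six layers reduce the problem to the inversion of a set of generators. Since $w_{ab}^2$ inverts $a$ and $b$, an infinite set can be inverted by six layers. A finite set is the symmetric difference of two infinite ones, so twelve layers suffice for it.
\end{proof}

\subsection{Nielsen's method in parallel and the surjectivity of $\varPsi$}

Well-order $X^{\pm}$. Order the reduced words first by length and then lexicographically; this is a well-order $\prec$ on $F$. Let $L(w)$ be the initial segment of $w$ of length $\lceil|w|/2\rceil$, and put
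\[k(w)=\bigl(|w|,\ \max\{L(w),L(w^{-1})\},\ \min\{L(w),L(w^{-1})\}\bigr).\]
These triples are well-ordered lexicographically, and $k(v)=k(w)$ if and only if $v=w^{\pm1}$.

The next lemma is a form of the refinement of Nielsen's method in~\cite[Section~4.4]{BS}. We give the proof, since the weights used there require finite rank.

\begin{lemma}\label{nielsen}
If $U$ is a basis of $F$ with $U^{\pm}\neq X^{\pm}$, then there are $u,v\in U^{\pm}$ with $k(v)<k(u)$ and $k(uv)<k(u)$.
\end{lemma}

\begin{proof}
Suppose not. Considering the pairs $(u,v)$ and $(v^{-1},u^{-1})$, we get
\begin{equation}\label{minimal}
k(uv)\geqslant\max\{k(u),k(v)\}\qquad\text{for } u,v\in U^{\pm},\ v\neq u^{\pm1}.
\end{equation}
Also $|u^2|>|u|$. Hence in a product $uv\neq1$ at most half of each factor cancels.

Let $u,v,w\in U^{\pm}$ with $uv\neq1\neq vw$, and suppose that every letter of $v$ cancels in $uv$ or in $vw$. Then there are reduced expressions
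\[u=ap^{-1},\quad v=pq^{-1},\quad w=qd,\quad uv=aq^{-1},\quad vw=pd,\]
with $p\neq q$ and $|p|=|q|\leqslant|a|,|d|$. Since $|uv|=|u|$ and $|vw|=|w|$, we have $u\neq v\neq w$. If $p\prec q$, then $L(vw)\prec L(w)$ and $L((vw)^{-1})=L(w^{-1})$, so $k(vw)<k(w)$. If $q\prec p$, then likewise $k(uv)<k(u)$. Both contradict~(\ref{minimal}).

Therefore each factor of a reduced product of elements of $U^{\pm}$ contributes a letter to the result. This gives $X\subseteq U^{\pm}$, and so $U^{\pm}=X^{\pm}$.
\end{proof}

We now carry out so many reductions at once that $\omega$ rounds suffice in any rank.

\begin{theorem}\label{onto}
The homomorphism $\varPsi:G\to\Aut(F(X))$ is surjective for every infinite $X$. More precisely, let $\alpha\in\St(Y)$, where $X\sm Y$ is infinite. Then there are layers $\nu_1,\nu_2,\dots$ with no head in $Y$ such that $\nu_1\nu_2\cdots\in\cS$ and $\alpha=\varPsi(\nu_1\nu_2\cdots)$.
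\end{theorem}

\begin{proof}
{\bf a)} We construct automorphisms $\alpha_n$ and layers $\tau_n$, starting from $\alpha_0=\alpha$. Given $\alpha_n$, put $k_n(x)=k(x\alpha_n)$ for $x\in X$. Say that $y\in X$ {\it reduces $x$ at time $n$} if
\[k_n(y)<k_n(x)\quad\text{and}\quad k\bigl((x^{\epsilon}y^{\delta})\alpha_n\bigr)<k_n(x)\quad\text{for some }\epsilon,\delta\in\{1,-1\}.\]
By transfinite recursion on $k_n(x)$, there is a set $P_n\subseteq X$ such that
\begin{equation}\label{kernelset}
x\in P_n\iff\text{some } y\notin P_n \text{ reduces } x\text{ at time } n.
\end{equation}
For each $x\in P_n$ choose such $y,\epsilon,\delta$. The letters $E_{x^{\epsilon}y^{\delta}}$, in any order, form a layer $\tau_n$. Put $\alpha_{n+1}=\varPsi(\tau_n)\alpha_n$. Then $k_{n+1}(x)<k_n(x)$ for $x\in P_n$, and $x\alpha_{n+1}=x\alpha_n$ for $x\notin P_n$. If $|x\alpha_n|=1$, nothing reduces $x$ at time $n$. Hence no $P_n$ meets $Y$.

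{\bf b)} We show that $f=\cdots\tau_2\tau_1\tau_0$ lies in $\cS$. The values of $k$ are well-ordered, so each $x$ belongs to only finitely many $P_n$. Consecutive terms of a chain lie in different layers. Hence increasing chains are finite. If a decreasing chain has heads $x_1,x_2,\dots$ in the layers with indices $n_1<n_2<\cdots$, then
\[k_{n_i}(x_i)>k_{n_i}(x_{i+1})\geqslant k_{n_{i+1}}(x_{i+1}),\]
so this chain is finite too.

{\bf c)} Put $\mu=\varPsi(f)\alpha$. If $x\notin P_m$ for all $m\geqslant n$, then $x\mu=x\alpha_n$. Suppose that $\mu$ is not monomial. By Lemma~\ref{nielsen} for $U=X\mu$, there are $x,y\in X$ such that $y$ reduces $x$ at all large times $n$. But for large $n$ neither $x$ nor $y$ lies in $P_n$, contrary to~(\ref{kernelset}).

So $\mu$ is monomial, and it fixes $Y$ pointwise. We have $\alpha=\mu\cdot\mu^{-1}\varPsi(\bar\tau_0\bar\tau_1\cdots)\mu$. Apply Lemma~\ref{monomial} to the first factor and relabel the letters in the second.
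\end{proof}

\begin{rmk}
In countable rank, infinite Nielsen transformations were studied by Macedo\'nska~\cite{M}, and the surjectivity of $\varPsi$ was proved in~\cite[Sections~4.5 and~4.6]{BS}.
\end{rmk}

\subsection{Convergent topologies on $G$}

\begin{defn}
A group topology on $G$ is {\it convergent} if, for every $g\in G$, the net $\varphi_A(g)$ converges to $g$. Here $A=A^{-1}$ runs over the finite subsets of $\cE$, directed by inclusion.
\end{defn}

By~(\ref{cone}), the topology $\fT$ is convergent. The supremum $\fT^*$ of all convergent topologies is again a convergent group topology. Its definition does not involve $\varPsi$, and it is strictly finer than $\fT$ (Remark~\ref{finer}).

\begin{lemma}\label{small}
In a convergent topology, every neighborhood $U$ of $1$ contains $G[X\sm Y]$ for some finite $Y\subset X$.
\end{lemma}

\begin{proof}
We may assume that $U$ is closed. By convergence, it is then enough to find $Y$ such that $U$ contains all finite words with no head in $Y$. Suppose there is no such $Y$. Choose finite words $w_1,w_2,\dots$ outside $U$ so that no head of $w_n$ is a head or a multiplier in $w_1,\dots,w_{n-1}$.

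In the word $g=w_1w_2\cdots$, an increasing chain stays inside one $w_n$, and decreasing chains are obviously finite. So $g\in\cS$. Let $A_0=A_0^{-1}$ be finite, and let $A_n$ consist of $A_0$, the letters of $w_1\cdots w_n$ and their inverses. For large $n$ we have $\varphi_{A_n}(g)=w_1\cdots w_n$. As $A_0$ is arbitrary, $w_1\cdots w_n$ converges to $g$. Hence $w_n$ converges to 1, a contradiction.
\end{proof}

\subsection{The topological description of $\ker\varPsi$}

\begin{theorem}\label{main}
Let $X$ be any infinite set, and let $\fT'$ be a group topology on $G$ with $\fT\subseteq\fT'\subseteq\fT^*$. Then $\varPsi:G\to\Aut(F(X))$ is a continuous open epimorphism, and
\[\ker\varPsi=\overline{\nc{\Rf}}^{\,\fT'}.\]
Thus $(\cE,\cS,\fT',\Rf)$, and in particular $(\cE,\cS,\fT,\Rf)$, is a generalized presentation of $\Aut(F(X))$ of type $|X|$.
\end{theorem}

\begin{proof}
Since $\fT\subseteq\fT'$, the kernels of the $\varphi_A$ are open and $\varPsi$ is continuous. So $\ker\varPsi$ contains the closure of $\nc{\Rf}$. Since $\fT'\subseteq\fT^*$, the topology $\fT'$ is convergent, and the finite words are dense.

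Let $U$ be a neighborhood of 1, and take $Y$ from Lemma~\ref{small}. By Theorem~\ref{onto}, $\varPsi$ is onto and $\varPsi(U)\supseteq\St(Y)$. Hence $\varPsi$ is open.

Now let $g\in\ker\varPsi$. For large $A$, the finite word $w=\varphi_A(g)$ satisfies $w\in gU$ and $\varPsi(w)\in\St(Y)$. Apply Theorem~\ref{gersten} in a sufficiently large finite subset of $X$. It gives a finite word $w'$ with no head in $Y$ and $\varPsi(w')=\varPsi(w)^{-1}$. The same theorem shows that $ww'\in\nc{\Rf}$. Since $w'\in U$, the set $gUU$ meets $\nc{\Rf}$. This holds for all $U$, so $g$ lies in the closure. Finally, $|\cE|=|\Rf|=|X|$.
\end{proof}

\begin{rmk}
The reason for considering finer topologies is that, for $\fT$ itself, the relations $(\cR3)$ alone are defining. Indeed, given $g\in\ker\varPsi$ and $A$, choose $t\in X$ not occurring in the letters of $A$. Replace each letter $E_{ac}$ of $\varphi_A(g)$ by $E_{ac}[E_{at},E_{tc}]^{-1}$. The resulting word is a consequence of $(\cR3)$ and has the same images as $g$ under $\varphi_A$ and $\varPsi$.
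\end{rmk}

\subsection{Sorting relations}

Let $f\in\cS$. A partition $\cY=(Y_\xi)_{\xi<\lambda}$ of $X$, indexed by an ordinal, is {\it adapted} to $f$ if each letter of $f$ with head in $Y_\xi$ has its multiplier in some $Y_\eta$ with $\eta\leqslant\xi$. Put $X_\xi=\bigcup_{\eta<\xi}Y_\eta$. The value of any subword of $f$ then maps $F(X_\xi)$ into itself.

Define $f_\xi$ as follows. Delete from $f$ all letters whose head is not in $Y_\xi$. Replace each remaining letter $f(s)=E_{ab}$ with $b\in X_\xi^{\pm}$ by
\[E_{ab_m}\cdots E_{ab_1},\qquad\text{where } b_1\cdots b_m\in F(X_\xi)\text{ is the reduced form of } b\varPsi(f_{>s}).\]
This finite word sends $a$ to $a\cdot b\varPsi(f_{>s})$. Let $f^{\cY}=\prod_{\xi<\lambda}f_\xi$.

\begin{lemma}\label{sort}
We have $f^{\cY}\in\cS$, and $x\varPsi(f^{\cY})=x\varPsi(f_\xi)=x\varPsi(f)$ for all $x\in Y_\xi$.
\end{lemma}

\begin{proof}
Each generator is a head only finitely often in $f^{\cY}$. Along a chain of $f^{\cY}$, the index of the block containing the head does not increase. An infinite chain would therefore have a tail with all heads and multipliers in one block. Its letters were neither replaced nor reordered, so it would be a chain of $f$. Hence $f^{\cY}\in\cS$.

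The part of $f^{\cY}$ before $f_\xi$ fixes $x$, and the part after $f_\xi$ fixes $F(X_{\xi+1})$ pointwise. This gives the first equality.

We prove the second by induction on $|C(f,x)|$, for all $x\in Y_\xi$ and all $f$ to which $\cY$ is adapted. It is clear if $x$ is not a head. Otherwise let $s$ be the first position with head $x$, let $f(s)=E_{ab}$, and put $h=f_{>s}$. Then $a\varPsi(f)=a\varPsi(h)\cdot b\varPsi(h)$, while
\[a\varPsi(f_\xi)=\begin{cases}a\varPsi(h_\xi)\cdot b\varPsi(h_\xi)&\text{if } b\in Y_\xi^{\pm},\\ a\varPsi(h_\xi)\cdot b\varPsi(h)&\text{if } b\in X_\xi^{\pm}.\end{cases}\]
If $y$ is the multiplier of $s$, both $C(h,x)$ and $C(h,y)$ lie in $C(f,x)\sm\{s\}$. So the induction hypothesis applies.
\end{proof}

We call the element $f\,(f^{\cY})^{-1}$ of $\ker\varPsi$ a {\it sorting relator}.

\subsection{The algebraic description of $\ker\varPsi$}

\begin{defn}\label{admprod}
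A product $\prod_{j\in J}g_j$ of elements of $G$ is {\it admissible} if
\begin{itemize}
\item[(i)] for each $x\in X$, all but finitely many $g_j$ lie in $G[X\sm\{x\}]$;
\item[(ii)] the product over each initial segment of $J$, including $J$ itself, lies in $G$.
\end{itemize}
\end{defn}

Let $g$ be such a product and let $x\in X$. If $j_1<\dots<j_m$ are the exceptional indices in (i), then
\begin{equation}\label{split}
g=u_0\,g_{j_1}u_1\cdots g_{j_m}u_m,\qquad u_0,\dots,u_m\in G[X\sm\{x\}],
\end{equation}
where the $u_i$ are the admissible products over the remaining intervals of $J$. It follows that an admissible product of elements of $\ker\varPsi$ fixes every $x$, and so lies in $\ker\varPsi$.

For countably infinite $Z\subseteq X$, let $N_Z$ be the normal closure of $\cR\cap G[Z]$ in $G[Z]$.

\begin{lemma}\label{eliminate}
Let $x\in Z$ and $g\in G[Z]\cap\ker\varPsi$. Then $g=\rho g'$ with $\rho\in N_Z$ and $g'\in G[Z\sm\{x\}]\cap\ker\varPsi$.
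\end{lemma}

\begin{proof}
Let $f\in\cS$ have all its heads in $Z$; note that $f$ is countable. We claim that $f\equiv f'w$ modulo $N_Z$, where $f'\in G[Z\sm\{x\}]$ and $w$ is a finite word with heads in $Z$.

We use induction on $|C(f,x)|$, the empty case being trivial. Write $f=deh$, where $e$ is the letter at the last position $s$ of $C(f,x)$. No head of $h$ equals $x$ or the multiplier of a position in $C(f,x)$. The head and the multiplier of $e$ are among these generators. So~(\ref{pass}) applies, and $f\equiv dh_ee$. Since $h_e$ has the same heads as $h$, we have $C(dh_e,x)=C(f,x)\sm\{s\}$. The claim follows.

Now let $f$ represent $g$. Then $\varPsi(w)=\varPsi(f')^{-1}$ fixes $x$ and $X\sm Z$. Choose a finite set $Y$ containing $x$, all generators occurring in $w$, and at least four elements of $Z$. Theorem~\ref{gersten} for $(Y\cap Z)\sm\{x\}\subseteq Y$ gives a finite word $w'$ with heads in this subset and $\varPsi(w')=\varPsi(w)$. The same theorem for $Y\cap Z\subseteq Y$ gives $w\equiv w'$ modulo $N_Z$. Put $g'=f'w'$.
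\end{proof}

\begin{theorem}\label{algebraic}
For every infinite $X$, the kernel of $\varPsi$ consists exactly of the elements
\[r\cdot\prod_{j\in J}h_jr_j^{\pm1}h_j^{-1},\]
where $r$ is a sorting relator, $J$ is well-ordered, $h_j\in G$, $r_j\in\cR$, and the product over $J$ is admissible. If $X$ is countable, one can take $r=1$ and $J\subseteq\N$.
\end{theorem}

\begin{proof}
These elements lie in the kernel by Lemma~\ref{sort} and~(\ref{split}). Conversely, let $\varPsi(f)=1$. Apply Lemma~\ref{blocks} with $W=\emptyset$, taking for $N(x)$ the multipliers of the positions with head $x$. We obtain a partition $\cY$ adapted to $f$. Put $r=f(f^{\cY})^{-1}$. For countable $X$ there is only one block, and $r=1$.

By Lemma~\ref{sort}, each $f_\xi$ lies in $G[Y_\xi]\cap\ker\varPsi$. Enumerate $Y_\xi=\{z_1,z_2,\dots\}$ and put $Z_n=\{z_n,z_{n+1},\dots\}$. Repeated use of Lemma~\ref{eliminate} gives
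\[f_\xi=\rho_{\xi,1}\cdots\rho_{\xi,n}\,g_{n+1},\qquad\rho_{\xi,n}\in N_{Z_n},\quad g_{n+1}\in G[Z_{n+1}].\]
For each finite $A$ we have $\varphi_A(g_n)=1$ for large $n$. As the $\varphi_A$ separate elements, $f_\xi=\prod_n\rho_{\xi,n}$, and in the same way $f^{\cY}=\prod_\xi\prod_n\rho_{\xi,n}$.

Write each $\rho_{\xi,n}$ as a finite product of conjugates, inside $G[Z_n]$, of relators from $\cR$ and their inverses. Condition (i) of Definition~\ref{admprod} is clear. Condition (ii) holds because each initial product equals $\prod_{\eta<\xi}f_\eta$, for some $\xi\leqslant\lambda$, times finitely many elements of $G$.
\end{proof}

For countable $X$, the description in~\cite[Section~4.8]{BS} uses two products, indexed by $\N$ and by $-\N$. Theorem~\ref{algebraic} shows that the second one can be omitted.

\subsection{Countable relations do not suffice}

The factor $r$ in Theorem~\ref{algebraic} is needed for every uncountable $X$, even if $\cR$ is enlarged by all countable relators.

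\begin{prop}\label{necessary}
Let $y$ and $x_i$, $i<\omega_1$, be distinct elements of $X$. The element
\[g=\prod_{i<\omega_1}E_{x_iy}\cdot\prod_{i<\omega_1}E_{x_iy}^{-1}\]
of $\ker\varPsi$, with both products in increasing order, is not an admissible product of conjugates of countable words from $\ker\varPsi$.
\end{prop}

\begin{proof}
{\bf a)} We define a signed area. Fix distinct $x,x'\in X$, and let $\chi,\chi':F\to\{0,1\}$ be the indicator functions of $\{x\}$ and $\{x'\}$. For $f\in\cS$, $u,v\in F$, and an initial segment $I$ of the domain $S$ of $f$, put
\[p(I)=\bigl(\chi(u\varPsi(f|_I)),\ \chi'(v\varPsi(f|_I))\bigr)\in\Z^2.\]
By~(\ref{cone}), there is a finite set $C\subseteq S$ such that $p(I)$ depends only on $I\cap C$. So $p$ traces a finite polygonal path, and we can define
\[a(f;u,v)=\sum_{s\in S}\det\bigl(p(S_{<s}),\,p(S_{\leqslant s})\bigr).\]

Consider a cancellation. For a cancelled pair $t<t^*$ we have $p(S_{<t})=p(S_{\leqslant t^*})$ and $p(S_{\leqslant t})=p(S_{<t^*})$, so the two terms add up to zero. The terms of the surviving positions do not change. Hence $a$ is defined on $G$. Clearly
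\[a(fh;u,v)=a(f;u,v)+a\bigl(h;u\varPsi(f),v\varPsi(f)\bigr).\]
Thus $a_0(f)=a(f;x,x')$ is a homomorphism $\ker\varPsi\to\Z$, and
\[a_0(hfh^{-1})=a\bigl(f;x\varPsi(h),x'\varPsi(h)\bigr)\qquad\text{for } f\in\ker\varPsi,\ h\in G.\]
Suppose that $f\in\ker\varPsi$ and that one of $x,x'$ is not a head in $f$. Then, for all $u,v$, the path $p$ is closed and has a constant coordinate, so the sum telescopes to zero. Hence $a_0$ vanishes on all conjugates of $f$.

{\bf b)} Suppose that $g=\prod_jg_j$ is admissible, where $g_j$ is a conjugate of a countable word $r_j\in\ker\varPsi$. Write $g$ as in~(\ref{split}) for $x=x_0$. Choose $i>0$ such that $x'=x_i$ is not a head in any of $r_{j_1},\dots,r_{j_m}$. All factors in~(\ref{split}) lie in $\ker\varPsi$, and by a) they are killed by $a_0$. But the path of $g$ is $(1,1),(0,1),(0,0),(1,0),(1,1)$, so $a_0(g)=2$.
\end{proof}

\begin{rmk}\label{finer}
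The rule $(u,v,n)g=(u\varPsi(g),v\varPsi(g),n+a(g;u,v))$ is an action of $G$ on the discrete set $F\times F\times\Z$. By~(\ref{cone}), pointwise convergence for this action is a convergent topology. For distinct $t_1,t_2,\ldots\in X\sm\{x,x'\}$, the elements $[E_{xt_n},E_{x't_n}]$ tend to 1 in $\fT$, but each of them sends $(x,x',0)$ to $(x,x',2)$. Hence $\fT^*\neq\fT$.
\end{rmk}

\section{Bounded automorphisms}\label{bounded}

Put $\|\alpha\|=\sup_{x\in X}\max\{|x\alpha|,|x\alpha^{-1}|\}$. The automorphisms with $\|\alpha\|<\infty$ form the group $\mathcal B(X)$ of {\it bounded} automorphisms. Solitar conjectured that, for countable $X$, this group is generated by the monomial and the simultaneous Nielsen automorphisms; see~\cite{C} and~\cite[Appendix~B]{BS}. Cohen~\cite{C} proved that they generate all automorphisms with length bound 3. We prove the conjecture in every infinite rank by performing Stallings' folds~\cite{S} in parallel.

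\subsection{Marked graphs and their maximal trees}

A {\it symmetric basis} is a set $X^{\pm}\theta$ with $\theta\in\Aut(F)$. A {\it move} replaces it by $X^{\pm}\nu\theta$, where $\nu$ is a simultaneous Nielsen automorphism. In other words, some basis elements are multiplied on one side by basis elements, or their inverses, which are themselves left unchanged. Moves are reversible, and the notion does not depend on the choice of $\theta$.

A {\it marked graph} is a connected graph $\varGamma$ with a base vertex $o$ and a label $\ell(e)\in X^{\pm}\cup\{1\}$ on each oriented edge, such that $\ell(\bar e)=\ell(e)^{-1}$ and the labels induce an isomorphism $\pi_1(\varGamma,o)\to F$. For a maximal tree $T$, let $p_T(v)\in F$ be the label of the path in $T$ from $o$ to $v$. The {\it depth} of $T$ is the supremum of the lengths of these paths. For an edge $e$ from $v$ to $v'$, put
\[\gamma_T(e)=p_T(v)\,\ell(e)\,p_T(v')^{-1}.\]
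Then $B(T)=\{\gamma_T(e)\mid e\notin T\}$ is a symmetric basis.

\begin{lemma}\label{trees}
Let $T,T'$ be maximal trees of a marked graph, of depths at most $d$ and $d'$. Then $B(T)$ can be carried to $B(T')$ by at most $2dd'$ moves.
\end{lemma}

\begin{proof}
For $v\neq o$, let $h(v),h'(v)$ be the lengths of the paths from $o$ to $v$ in $T,T'$, and let $e_v,e'_v$ be their last edges. Divide these vertices into at most $dd'$ classes according to the pair $(h'(v),h(v))$. We treat the classes in lexicographic order. To treat a class means to replace $e_v$ by $e'_v$ for all $v$ in it.

At any stage, let $M$ consist of $o$ and the vertices already treated. With each vertex, $M$ contains its parent in $T'$. Following the current edges backwards from any vertex, we travel in $T$ until we reach $M$, and then in $T'$, inside $M$, to $o$. So the current edges form a maximal tree.

Suppose that treating the next class $K$ changes $T_1$ into $T_2$. For $v\in K$, the $T_1$-paths from $o$ to the initial vertices of $e'_v$ and $e_v$ avoid $K$. Indeed, the first lies in $M$, and each vertex $u$ of the second lies in $M$ or has $h(u)<h(v)$. So both are also paths in $T_2$. It follows that, as sets of unoriented edges, $T_2\sm T_1$ consists of the $e'_v$ and $T_1\sm T_2$ consists of the $e_v$, where $v$ runs over $K_0=\{v\in K\mid e_v\neq e'_v\}$.

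For $v\in K_0$ put $z_v=\gamma_{T_1}(e'_v)$. The $T_1$-path from $o$ to a vertex $u$ contains at most one vertex of $K$. If it contains $v\in K_0$, then $p_{T_2}(u)=z_vp_{T_1}(u)$. Otherwise $p_{T_2}(u)=p_{T_1}(u)$. Therefore $\gamma_{T_2}(e_v)=z_v^{-1}$, and for $e\notin T_1\cup T_2$ we have
\[\gamma_{T_2}(e)=z\,\gamma_{T_1}(e)\,z'^{-1}\qquad\text{with } z,z'\in\{1\}\cup\{z_v\mid v\in K_0\}.\]
So two moves, both leaving all $z_v$ unchanged, carry $B(T_1)$ to $B(T_2)$.
\end{proof}

\subsection{Simultaneous folds}

Let $\varGamma$ be a marked graph with all labels in $X^{\pm}$, and let $\epsilon\in\{1,-1\}$. Divide the oriented edges with labels in $X^{\epsilon}$ into {\it bundles}, putting two edges into one bundle if they have the same initial vertex and the same label.

We build a graph $\varDelta$ on the vertices of $\varGamma$ and one new vertex $m_b$ for each bundle $b$. Join the initial vertex of $b$ to $m_b$ by a {\it stem}, which carries the label of $b$. For each $e\in b$, join $m_b$ to the terminal vertex of $e$ by a {\it twig}, which carries the label 1.

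The stems form a forest of stars, and collapsing it gives the graph $\varGamma$. The map $\varGamma\to\varDelta$ sending each edge to its stem followed by its twig is a homotopy inverse of this collapse, and it preserves the labels of paths. So $\varDelta$ is marked. The twigs also form a forest, since a circuit of twigs would give a nontrivial element of $\pi_1(\varDelta,o)$ with label 1. Collapsing the twigs gives a marked graph $\varGamma'$, which we call the {\it $\epsilon$-fold} of $\varGamma$. The composite $\varGamma\to\varGamma'$ is a surjective label preserving graph map which identifies the edges of each bundle.

For an integer $n\geqslant1$, call $\varGamma$ {\it $n$-bounded} if each vertex has distance at most $n$ from $o$, and each $x\in X$ is the label, in $F$, of a closed path at $o$ of length at most $n^2$. This property passes from $\varGamma$ to $\varGamma'$.

\begin{lemma}\label{fold}
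Let $\varGamma$ be $n$-bounded, and let $T\subseteq\varGamma$ and $T'\subseteq\varGamma'$ be maximal trees of depth at most $n$. Then $B(T)$ can be carried to $B(T')$ by at most $210n^5$ moves.
\end{lemma}

\begin{proof}
Let $\tau$ be a reduced path of twigs joining two vertices $v,v'$ of $\varGamma$. Choose paths $q,q'$ in $\varGamma$ of length at most $n$ from $o$ to $v,v'$, and view them in $\varDelta$. The label of $q\tau\bar q'$ has length at most $2n$, so it is also the label of a closed path at $o$ in $\varGamma$ of length at most $2n^3$. Since $\varDelta$ is marked, the two closed paths are homotopic. So $\tau$ is homotopic, with fixed endpoints, to a path of length at most $2(2n^3+2n)$ in $\varDelta$. Being reduced, $\tau$ has at most this length. Hence the components of the forest of twigs have diameter at most $4n^3+4n+2\leqslant10n^3$. Those of the forest of stems have diameter at most 2.

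If a forest with components of diameter at most $r$ is collapsed, the full preimage of a maximal tree of depth at most $n$ is a maximal tree of depth at most $n+(n+1)r$. So $T$ and $T'$ lift to maximal trees of $\varDelta$ of depths at most $5n$ and $21n^4$. Both collapses respect the identifications of the fundamental groups with $F$, so the lifted trees define $B(T)$ and $B(T')$. Now apply Lemma~\ref{trees}.
\end{proof}

\subsection{Proof of Solitar's conjecture}

\begin{theorem}\label{solitar}
For every infinite $X$, the group $\mathcal B(X)$ is generated by the simultaneous Nielsen automorphisms. Each $\alpha\in\mathcal B(X)$ is a product of at most $228\,\|\alpha\|^7$ of them.
\end{theorem}

\begin{proof}
Simultaneous Nielsen automorphisms are clearly bounded. Conversely, let $\|\alpha\|=n$. Let $\varGamma_0$ be a wedge of circles, one for each $x\in X$, subdivided and labelled so as to spell $x\alpha$. It is marked, and each of its maximal trees defines $X^{\pm}\alpha$. It is $n$-bounded, because $x=(x\alpha^{-1})\alpha$ is read along at most $n$ circles. Form $\varGamma_1,\varGamma_2,\dots$ by successive folds with alternating signs. All these graphs are $n$-bounded, so each $\varGamma_i$ has a maximal tree $T_i$ of depth at most $n$.

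Consider a closed path at $o$ in $\varGamma_i$ with label $x\in X$ and length greater than 1. It has two consecutive edges $\bar e,e'$, where $e$ and $e'$ have the same initial vertex and the same label. The images of $e$ and $e'$ in $\varGamma_{i+2}$ coincide, so there the path can be shortened by 2. Hence $\varGamma_{n^2}$ has, for every $x\in X$, a loop edge at $o$ labelled $x$. Thus $B(T_{n^2})$ contains $X^{\pm}$, and so equals it.

By Lemma~\ref{fold}, at most $210n^7$ moves lead from $X^{\pm}$ to $X^{\pm}\alpha$. So $\alpha$ is the product of a monomial automorphism and at most $210n^7$ simultaneous Nielsen automorphisms. Lemma~\ref{monomial} completes the proof.
\end{proof}

We do not claim that the exponent 7 is optimal.

\section{Subgroup structure of $\Aut(F(X))$}\label{subgroups}

Let $\varSigma\leqslant\Aut(F)$ be the symmetric group of $X$, and put $\varSigma_W=\varSigma\cap\St(W)$. In countable rank, Bryant and Evans~\cite{BE} constructed generic automorphisms by the Baire category method of~\cite{HHLS}. We use a variant in which the conjugating elements are permutations of $X$, and construct it one countable block at a time. Transfinite constructions of this kind were used for lifting automorphisms by Swan and by Bryant and Macedo\'nska; see~\cite{BM}.

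\subsection{Locally finite automorphisms}

A subset $Z\subseteq Y$ is {\it invariant} under $\beta\in\Aut(F(Y))$ if $F(Z)\beta=F(Z)$. Unions and intersections of invariant sets are invariant. We call $\beta$ {\it locally finite} if $Y$ is a union of finite invariant sets. The next lemma is a relative form of the density lemma~\cite[Chapter~I, Proposition~4.1]{LS}.

\begin{lemma}\label{density}
Let $Z$ be invariant under $\delta\in\Aut(F(Y))$, and suppose that $\delta$ is locally finite on $F(Z)$. For each finite $D\subseteq Y$ there is $\gamma\in\Aut(F(Y))$ which agrees with $\delta$ on $Z\cup D$ and has a finite invariant set $L\supseteq D$.
\end{lemma}

\begin{proof}
Let $\delta_0$ agree with $\delta$ on $Z$ and fix $Y\sm Z$. Then $\delta_0$ is locally finite, and $\eta=\delta\delta_0^{-1}$ fixes $Z$ pointwise. Choose a finite $\delta_0$-invariant set $L\supseteq D$ with $D\eta\subseteq F(L)$, and put $D'=D\cup(L\cap Z)$. The group $F(D')\eta$ is a free factor of $F(Y)$ contained in $F(L)$. By the Kurosh subgroup theorem it is a free factor of $F(L)$. So some $\eta'\in\Aut(F(L))$ agrees with $\eta$ on $D'$. Extend $\eta'$ by the identity on $Y\sm L$, and put $\gamma=\eta'\delta_0$.
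\end{proof}

\subsection{Generic automorphisms}

Fix a countably infinite set $\varOmega$ disjoint from $X$. A {\it pattern} is a triple $(D,K,\theta)$, where $D\subset X$ and $K\subset\varOmega$ are finite, $\theta\in\Aut(F(D\cup K))$, and $D$ is $\theta$-invariant. There are $|X|$ patterns. A pattern {\it fits} an automorphism $\beta$ if $\theta$ and $\beta$ agree on $D$. A {\it realization} of it in $\beta$ is an injection $\iota:D\cup K\to X$ which fixes $D$ pointwise and satisfies $\theta\iota=\iota\beta$ on $F(D\cup K)$.

\begin{defn}
An automorphism $\beta$ of $F$ is {\it generic} if it is locally finite and has the following property. For each pattern $(D,K,\theta)$ which fits $\beta$ and each $V\subset X$ with $|V|<|X|$, there is a realization $\iota$ in $\beta$ with $K\iota\cap V=\emptyset$.
\end{defn}

\begin{lemma}\label{unique}
Let $\beta,\gamma$ be generic, and suppose that they agree on an invariant set $W$ with $|W|<|X|$. Then $\gamma=\pi^{-1}\beta\pi$ for some $\pi\in\varSigma_W$.
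\end{lemma}

\begin{proof}
Consider a bijection $\pi:V\to V'$ from a $\beta$-invariant set to a $\gamma$-invariant set, with $|V|<|X|$ and $\beta\pi=\pi\gamma$ on $F(V)$. Given $x\in X$, choose a finite $\beta$-invariant set $L\ni x$. Rename $L\cap V$ by means of $\pi$, and rename $L\sm V$ by elements of $\varOmega$. The restriction of $\beta$ to $F(L)$ becomes a pattern which fits $\gamma$. A realization whose new elements avoid $V'$ extends $\pi$ to a bijection of the same kind on $V\cup L$. Symmetrically, we can put $x$ into the range.

Start with the identity of $W$ and treat all $x\in X$ in a sequence of type $|X|$, taking unions at limit stages. Each step adds finitely many elements, so $|V|<|X|$ at all intermediate stages.
\end{proof}

\begin{prop}\label{exist}
Let $W\subset X$ with $|W|<|X|$, and let $\alpha\in\St(W)$. Every locally finite automorphism of $F(W)$ extends to an automorphism $\beta$ of $F$ such that both $\beta$ and $\beta\alpha$ are generic.
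\end{prop}

\begin{proof}
{\bf a)} Apply Lemma~\ref{blocks}, taking for $N(x)$ the generators occurring in $x\alpha$ and $x\alpha^{-1}$. The sets $X_\xi$ are then $\alpha$-invariant. For each $\xi<\lambda$ we choose a nonempty countable set $\cP_\xi$ of patterns with $D\subseteq X_{\xi+1}$. If $X$ is countable, $\cP_0$ consists of all patterns. Otherwise, list the patterns in a sequence of type $|X|$, repeating each $|X|$ times. Let $\cP_\xi$ consist of the empty pattern and, if its set $D$ lies in $X_{\xi+1}$, the $\xi$-th pattern. In this case every pattern belongs to $|X|$ of the sets $\cP_\xi$.

We define $\beta$ on $F(X_\xi)$ by recursion, so that $\beta$ and $\beta\alpha$ are locally finite automorphisms of $F(X_\xi)$. This is given for $X_0=W$, and at limit stages we take unions.

{\bf b)} For the successor step, put $Z=X_\xi$, $Y=X_{\xi+1}$ and $Y_\xi=\{y_0,y_1,\dots\}$. Let $(i_n,P_n)$, $n\geqslant0$, run through $\{0,1\}\times\cP_\xi$, taking each value infinitely often. We construct $\beta_n\in\Aut(F(Y))$ and finite sets $D_0\subseteq D_1\subseteq\cdots$ such that $\beta_{n+1}$ agrees with $\beta_n$ on $Z\cup D_n$. Let $D_0=\emptyset$, and let $\beta_0$ extend $\beta$ by the identity on $Y_\xi$.

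Let $P_n=(D,K,\theta)$. By Lemma~\ref{density}, some $\gamma\in\Aut(F(Y))$ agrees with $\beta_n\alpha^{i_n}$ on $Z\cup D_n$ and has a finite invariant set $L\supseteq D_n\cup D\cup\{y_n\}$.

If $P_n$ does not fit $\gamma$, put $\gamma'=\gamma$ and $D_{n+1}=L$. If it fits, choose an injection $\iota$ of $D\cup K$ which fixes $D$ pointwise and maps $K$ into $Y_\xi\sm L$. Put $D_{n+1}=L\cup K\iota$. Let $\gamma'$ act as $\gamma$ on $Z\cup L$, as $\iota^{-1}\theta\iota$ on $D\cup K\iota$, and identically on the rest of $Y$. The first two prescriptions agree on their common invariant set $D$, and so do their inverses. Hence $\gamma'$ is an automorphism. In both cases put $\beta_{n+1}=\gamma'\alpha^{-i_n}$.

Now let $\beta$ agree with $\beta_n$ on $Z\cup D_n$ for all $n$. Then $\beta\alpha^{i_n}$ restricts to automorphisms of $F(D_{n+1})$ and of $F(Z\cup D_{n+1})$. Both values of $i_n$ occur infinitely often, and the $D_n$ cover $Y_\xi$. So $\beta$ and $\beta\alpha$ are locally finite automorphisms of $F(Y)$.

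{\bf c)} Suppose that $P\in\cP_\xi$ fits $\beta\alpha^i$. Whenever $(i_n,P_n)=(i,P)$, the pattern fitted $\gamma$ in b), because $\beta\alpha^i$ agrees with $\gamma$ on $L\supseteq D$. So $P$ has a sequence of realizations in $\beta\alpha^i$ whose sets $K\iota$ are pairwise disjoint and lie in $Y_\xi$. Taking all $\xi$ together, we get a family of $|X|$ realizations with pairwise disjoint sets $K\iota$. A set of smaller cardinality misses one of them.
\end{proof}

\subsection{One generator over the symmetric group}

By Proposition~\ref{exist} with $W=\emptyset$, a generic automorphism $c$ exists. We fix one.

\begin{theorem}\label{onegen}
For every infinite $X$ we have $\Aut(F(X))=\varSigma c^{-1}\varSigma c\,\varSigma$. More generally, if $W$ is $c$-invariant and $|W|<|X|$, then
\[\St(W)=\varSigma_W\,c^{-1}\varSigma_W\,c\,\varSigma_W.\]
Every automorphism of $F(X)$ is a commutator of an automorphism and a permutation of $X$.
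\end{theorem}

\begin{proof}
The right side lies in $\St(W)$, since $W$ is $c$-invariant. Let $\alpha\in\St(W)$. Extend $c|_{F(W)}$ to $\beta$ as in Proposition~\ref{exist}. The generic automorphisms $c$, $\beta$ and $\beta\alpha$ agree on $W$. By Lemma~\ref{unique}, $\beta=\sigma^{-1}c\sigma$ and $\beta\alpha=\pi^{-1}\beta\pi$ with $\sigma,\pi\in\varSigma_W$. Hence
\[\alpha=[\beta^{-1},\pi^{-1}]=\sigma^{-1}\,c^{-1}(\sigma\pi^{-1}\sigma^{-1})\,c\,(\sigma\pi).\qedhere\]
\end{proof}

One occurrence of $c^{\pm1}$ would not be enough, since $\|\cdot\|$ is constant on each double coset of $\varSigma$ and takes infinitely many values.

\subsection{Chains, subgroups of small index and normal subgroups}

We use three facts about $\varSigma$.
\begin{itemize}
\item[(S1)] Suppose that $\varSigma$ is the union of a chain of at most $|X|$ subsets $H_i=H_i^{-1}$, and that each $H_iH_i$ lies in some $H_j$. Then some $H_i$ is the whole group (Bergman~\cite{B}; see also~\cite[Introduction]{T1}).
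\item[(S2)] A subgroup of index at most $|X|$ contains $\varSigma_W$ for some $W$ with $|W|<|X|$ (Dixon, Neumann and Thomas~\cite[Theorem~$2^{\flat}$]{DNT}).
\item[(S3)] Each element of a proper normal subgroup moves fewer than $|X|$ points (Baer~\cite{Ba}).
\end{itemize}

\begin{cor}\label{consequences}
Let $X$ be any infinite set.
\begin{itemize}
\item[\rm 1)] The group $\Aut(F(X))$ is not the union of a chain of at most $|X|$ proper subgroups. It has the Bergman property: its diameter with respect to every generating set is finite.
\item[\rm 2)] The group $F(X)$ has the small index property: each subgroup of index at most $|X|$ in $\Aut(F(X))$ contains $\St(W)$ for some $W\subset X$ with $|W|<|X|$.
\item[\rm 3)] All proper normal subgroups of $\Aut(F(X))$ have index $2^{|X|}$.
\end{itemize}
\end{cor}

\begin{proof}
1) Suppose that $\Aut(F)$ is the union of a chain as in (S1). Intersecting with $\varSigma$, we find a member which contains $\varSigma$, and then one which also contains $c$. By Theorem~\ref{onegen}, some member is $\Aut(F)$. Apply this to a chain of subgroups, or to the balls of a word metric.

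2) Let $H$ have index at most $|X|$. By (S2), $\varSigma\cap H\cap cHc^{-1}$ contains some $\varSigma_W$ with $|W|<|X|$. As $c$ is locally finite, we may enlarge $W$ to a $c$-invariant set, still of cardinality less than $|X|$. Now $H$ contains $\varSigma_W$ and $c^{-1}\varSigma_Wc$, and hence $\St(W)$.

3) By the last assertion of Theorem~\ref{onegen}, a proper normal subgroup $H$ does not contain $\varSigma$. Split $X$ into $|X|$ parts of cardinality $|X|$, and choose a fixed point free involution on each part. Applying an arbitrary set of these involutions gives $2^{|X|}$ permutations. By (S3) they are distinct modulo $H$. Finally, $|\Aut(F)|=2^{|X|}$.
\end{proof}

\begin{rmk}
For countable $X$, the statement on chains and the small index property are due to Bryant and Evans~\cite{BE}, the Bergman property is due to Tolstykh~\cite{T1}, and 3) and the perfectness of $\Aut(F)$ follow from~\cite{BE,BR}; for 3) see also~\cite[Appendix~B]{BS}. Bergman's question for uncountable $X$ is recorded as open in~\cite{T1}, and the small index problem for uncountable $X$ is raised in~\cite{T2}.
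\end{rmk}

\end{document}
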